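\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,enumitem}

\newcommand{\ba}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\si}{\operatorname{si}}
\newcommand{\GF}{\mathrm{GF}(2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Binary matroids with no $M(K_{5})$-minor]
{The large internally $4$-connected binary matroids with no $M(K_{5})$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayhew and Royle found the internally $4$-connected binary matroids with no $M(K_5\ba e)$-minor, as a step towards excluding $M(K_5)$. We determine all but finitely many of the internally $4$-connected binary matroids with no $M(K_5)$-minor: each is cographic or is a minor of a member of one of three explicit families. If $M^*(K_5)$ is also excluded, then all but finitely many are cycle matroids of planar graphs.
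\end{abstract}

\maketitle

\section{Introduction}

Wagner~\cite{Wag37} showed that the graphs with no $K_5$-minor are built by clique-sums from planar graphs and the M\"obius ladder $V_8$. The corresponding problem for binary matroids is one of fifteen that arise from excluding some of $M(K_{3,3})$, $M(K_5)$, and their duals. Qin and Zhou~\cite{QZ04} dealt with the case in which all four are excluded. Mayhew, Royle, and Whittle~\cite{MRW10} proved that an internally $4$-connected binary matroid with no $M(K_{3,3})$-minor is cographic, a M\"obius matroid, or one of $18$ sporadic matroids, and from this they settled twelve of the fifteen cases~\cite{MRW17}. The three that remain come from excluding $M(K_5)$, its dual, or both.

Mayhew and Royle~\cite{MR12} approached these cases by excluding the smaller matroid $M(K_5\ba e)$. With the help of a computer, they showed that exactly $42$ internally $4$-connected binary matroids have no such minor. Kingan and Lemos~\cite{KL14} gave another proof, and a decomposition theorem for the dual class.

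In this article we exclude $M(K_5)$ itself, and settle the three remaining cases up to finitely many exceptions. We need three families, which we describe as sets of vectors over $\GF$.

Let $e_1,\dots,e_r$ be independent, where $r\ge3$. The \emph{triangular M\"obius matroid} $\Delta_r$ of~\cite{MRW10} consists of $e_1,\dots,e_r$ and
\[
e_i+e_r\quad(i\le r-1),\qquad e_i+e_{i+1}\quad(i\le r-2),\qquad e_1+e_{r-1}+e_r.
\]
We obtain $\Delta_r^+$ by adding, for each triangle $\{x,y,x+y\}$ of $\Delta_r$, three vectors $s$, $s+x$, $s+y$, where $s$ is a new basis vector each time.

Next, let $G$ be a graph with four vertices $a,b,c,d$, called \emph{roots}, such that every component of $G-\{a,b,c,d\}$ has at most two vertices. Regard the vertices as basis vectors. The vectors $u+v$, for $uv\in E(G)$, together with $a+b+c+d$, form a \emph{book}. Suppose also that no component has distinct vertices $x$ and $y$ such that $xa$, $xb$, $yc$, and $yd$ are all edges. Then adding $s$, $s+a+b$, and $s+c+d$ to the book, where $s$ is a new basis vector, produces a \emph{twisted book}.

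Finally, let $L$ be a $2$-dimensional subspace, and let $s_1,\dots,s_m$ form a circuit modulo $L$. The non-zero vectors of $L$ and the vectors in the cosets $s_1+L,\dots,s_m+L$ form a \emph{thick spike}.

\begin{theorem}\label{main}
There is an integer $n_0$ such that the following hold for every internally $4$-connected binary matroid $M$ with at least $n_0$ elements.
\begin{enumerate}[label={\rm(\roman*)}]
\item $M$ has no $M(K_5)$-minor if and only if, up to isomorphism,
\begin{enumerate}[label={\rm(\alph*)}]
\item $M$ is cographic,
\item $M$ is a minor of $\Delta_r^+$ for some $r$,
\item $M^*$ is a minor of a book or a twisted book, or
\item $M^*$ is a minor of a thick spike.
\end{enumerate}
\item $M$ has neither an $M(K_5)$-minor nor an $M^*(K_5)$-minor if and only if $M$ is the cycle matroid of a planar graph.
\end{enumerate}
\end{theorem}

The proof does not use a computer. It gives no value for $n_0$, so, unlike~\cite{MR12} and~\cite{MRW10}, we do not obtain a list of the sporadic matroids. Theorem~\ref{main} leads to the following analogue of Wagner's theorem, in which sums are defined as in~\cite{Sey80}.

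\begin{corollary}\label{cor}
There is a finite set $\mathcal S$ of binary matroids with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item A binary matroid has no $M(K_5)$-minor if and only if it can be built from members of $\mathcal S$ and matroids satisfying one of {\rm(a)--(d)}, using $1$-sums, $2$-sums, and those $3$-sums that produce $3$-connected matroids.
\item A binary matroid with no $M(K_5)$-minor and no $M^*(K_5)$-minor can be built in the same way from members of $\mathcal S$ and cycle matroids of planar graphs.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal S$ consist of the internally $4$-connected binary matroids with no $M(K_5)$-minor and fewer than $n_0$ elements. A binary matroid that is not internally $4$-connected is a $1$- or $2$-sum of proper minors, or is $3$-connected and a $3$-sum of proper minors~\cite[(2.1), (2.6), (2.9), (4.1)]{Sey80}. Both constructions therefore exist, by induction and Theorem~\ref{main}. Conversely, Lemma~\ref{basic} shows that no matroid satisfying one of (a)--(d) has an $M(K_5)$-minor. Since $M(K_5)$ is internally $4$-connected and has no triad, the permitted sums cannot create such a minor~\cite[Section~3]{MRW17}.
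\end{proof}

We prove Theorem~\ref{main} in its dual form. Section~\ref{grid} shows that an internally $4$-connected binary matroid with large branch-width and no $M^*(K_5)$-minor is graphic. If the theorem fails, well-quasi-ordering then provides one counterexample that is a minor of arbitrarily large ones. In Section~\ref{patches} we use the large counterexamples to attach one of a few specific structures to the small one. These structures play the part of the unavoidable graphs of Oporowski, Oxley, and Thomas~\cite{OOT93}. In Section~\ref{cases} we show that each of them determines the form of the whole matroid. Our main tool for recognising graphs is Seymour's theorem on triples in circuits~\cite{Sey86}.

\section{Describing the matroids}

Throughout, $N$ denotes $M^*(K_5)$, and \emph{$N$-free} means having no $N$-minor. A matroid is \emph{basic} if its dual satisfies one of (a)--(d). Standard facts and undefined terms can be found in~\cite{Oxl11}.

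\subsection{Bridges and frames}

We treat a binary matroid as a family $E$ of vectors, and contraction as passing to a quotient space. The span of $X$ is $\spn X$, and $\lambda(X)=\dim(\spn X\cap\spn{E-X})$. A \emph{cycle} is a set with sum zero. A $3$-connected matroid is \emph{internally $4$-connected} if $\lambda(X)\ge3$ whenever $|X|,|E-X|\ge4$. \emph{Lines} and \emph{planes} are subspaces of dimension two and three.

Let $U$ be a subspace, and let $X/U$ be the matroid represented by $X$ modulo $U$. Its components are the \emph{$U$-bridges} of $X$, and its circuits are the \emph{$U$-paths}. A bridge is \emph{trivial} if it is a single vector of $U$. The sum of a $U$-path lies in $U$, and is called its \emph{value}; we also call it a value of $X$. The \emph{attachment} of a bridge $P$ is $\spn P\cap U$. It is spanned by the values of $P$.

A \emph{$U$-minor} of $X$ is obtained by deleting elements and contracting a set that is independent modulo $U$; we identify $U$ with its image. Every value is a one-element $U$-minor. Distinct bridges are skew modulo $U$, so $U$-minors can be taken in all of them simultaneously.

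A \emph{triad on} a line $L\subseteq U$ consists of three distinct vectors in a coset $s+L$, where $s\notin U$. By contracting one of them we can leave any two non-zero vectors of $L$. A \emph{tetrahedron on} a plane $F\subseteq U$ consists of four affinely independent vectors in a coset $s+F$, where $s\notin U$. Its sum and its six differences are the seven non-zero vectors of $F$.

A \emph{frame} is an affinely independent set $V$ of vectors, called \emph{vertices}. The \emph{edge} $uv$ is the vector $u+v$, and $[V]$ is the span of all edges. Thus a graph on $V$ represents its own cycle matroid. A $[V]$-bridge \emph{attaches on a triple} if its attachment lies in $[V']$ for some $V'\subseteq V$ with $|V'|\le3$. Note that a triad on $[\{u,v,w\}]$ is the set of edges joining a new vertex to $u$, $v$, and $w$.

\subsection{Three representations of $N$}

Let $J$ be the graph with vertices $x,y,z,p,q,r,s$ and edges
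\[
xy,\ yz,\ xq,\ xr,\ yp,\ zr,\ zs,\ pq,\ ps.
\]
Its \emph{roots} are $p,q,r,s$.

\begin{lemma}\label{reps}
Each of the following sets represents $N$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Three distinct vectors of $s_0+L$, the pairs $\{s_i,s_i+\ell_i\}$ for $i=1,2,3$, and one vector of $s_1+s_2+s_3+L$. Here $L=\{0,\ell_1,\ell_2,\ell_3\}$ is a line, and $s_0,\dots,s_3$ are independent modulo $L$.
\item A tetrahedron with sum $p$ on a plane $U$, and triads on two distinct lines of $U$ through $p$, where the three cosets are independent modulo $U$.
\item The edges of $J$, together with the sum of its roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Each set has ten elements and rank six. It suffices to find five $4$-element cycles that meet as the vertex stars of $K_5$ do.

In (i), by exchanging the names within one pair, we may assume that the last vector is $g=s_1+s_2+s_3$. Each pair forms a cycle with two of the first three vectors. The other two cycles are $\{g,s_1,s_2,s_3\}$ and $\{g,s_1+\ell_1,s_2+\ell_2,s_3+\ell_3\}$.

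In (ii), write the triads as $\{x,x+q,x+q+p\}$ and $\{y,y+q',y+q'+p\}$. The tetrahedron can be written as $\{z,z+q,z+q',z+q+q'+p\}$. Each of $p$, $q$, $q+p$, $q'$, $q'+p$ is a difference in exactly two of these three sets, and this gives the five cycles.

For (iii), apply (i) with $L=[\{p,x,z\}]$, using the three edges at $y$ and the pairs of edges at $q$, $r$, and $s$.
\end{proof}

\subsection{The basic matroids}

\begin{lemma}\label{basic}
Every basic matroid is $N$-free.
\end{lemma}

\begin{proof}
This is clear for graphic matroids. The matroid $\Delta_r$ has no $M(K_5)$-minor~\cite[Lemma~2.1]{MRW17}. As $M(K_5)$ has no cocircuit of size at most three, in forming an $M(K_5)$-minor of $\Delta_r^+$ we must either delete an added triad or contract one of its elements. In the second case the other two elements become vectors of $\Delta_r$. So $\Delta_r^+$ has no $M(K_5)$-minor.

Suppose that $N$ is a minor of a thick spike. Modulo the image of $L$, the matroid $N$ has rank at least four, and its simplification is free or a circuit. In the first case $K_5$ has four edge-disjoint cycles. In the second, there are at least five parallel classes, and the union of any two is a cocircuit. Then $K_5$ has five edge-disjoint subgraphs with the same non-empty set of odd-degree vertices. Both cases are impossible.

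Suppose that $N$ is a minor of a book or twisted book. Put $t=a+b+c+d$, and let $U$ be the image of $[\{a,b,c,d\}]$. Each $U$-bridge of $N$ has rank at most two modulo $U$. Assume that $\dim U\le2$. Every union of bridges then has $\lambda\le2$, so none has four, five, or six elements. Thus some bridge has at least seven elements and rank at most four. But any seven elements of $N$ have rank at least five. Hence $\dim U=3$.

Now $N$ consists of the edges of a graph $G$ satisfying the original conditions, possibly $t$, and possibly the whole triad of the twisted book. Indeed, $N$ has no coloop or series pair, and contracting an element of that triad turns the others into vectors of $U$.

Assume that the triad is absent. As $N$ is not graphic, it contains $t$, and $M(G)=N\ba t$. So, apart from isolated non-roots, $G$ is obtained from $K_4$ by subdividing the edges of a triangle. The three subdividing vertices are roots, since $N$ has no series pair. If the fourth root is off the triangle, then $N$ has a $5$-element cycle, although every cut of $K_5$ is even. Otherwise the three non-roots form a path, contrary to the definition of a book.

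So the triad is present. Label $K_5$ so that it is $\{34,35,45\}$. The vertex stars show that the pairs $\{1i,2i\}$, for $i=3,4,5$, have sums $a+b$, $c+d$, and $t$ in some order, and that $12$ is the sum of $13$, $14$, and $15$. The pair with sum $t$ lies in $U$. As $N$ has rank six, the other two pairs have rank two modulo $U$. They are therefore $\{xa,xb\}$ and $\{yc,yd\}$ for distinct non-roots $x$ and $y$. Then $12$ is the edge $xy$, contrary to the definition of a twisted book.
\end{proof}

\section{Reducing bridges}

Our first lemma finds small minors in a bridge by building an ear decomposition.

\begin{lemma}\label{ear}
Let $P$ be a $U$-bridge.
\begin{enumerate}[label={\rm(\roman*)}]
\item If the attachment of $P$ has dimension at least two, then $P$ has a triad as a $U$-minor. Given $w\in\spn P-U$, we can arrange that the image of $w$ is congruent modulo $U$ to the elements of the triad.
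\item If the attachment is a plane, and $u$ is a non-zero value of $P$, then $P$ has as a $U$-minor a tetrahedron whose sum is not $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, if $\alpha$ and $\beta$ are non-zero linear functionals on the cycle space of a connected binary matroid $K$, then some circuit has $\alpha=\beta=1$. This is trivial if $K$ has one element. Otherwise take an element $f$. If $K/f$ is connected, then it has the same cycle space up to the omission of $f$, and we apply induction. If not, $K$ is a parallel connection along $f$ of smaller connected matroids $K_1$ and $K_2$. By induction we may assume that $\alpha$ vanishes on the cycles of $K_2$, and $\beta$ on those of $K_1$. The circuits through $f$ span the cycle space of each $K_i$. So there are such circuits $C_i$ of $K_i$ with $\alpha(C_1)=\beta(C_2)=1$, and $C_1\triangle C_2$ is the required circuit.

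Now let $R$ be a non-empty connected restriction of a connected binary matroid $Q$. Let $\beta$ be a non-zero functional on the cycle space of $Q$ that vanishes on the cycles of $R$. It induces a functional on the cycle space of $Q/R$, which is non-zero on some component $K$. As $Q$ is connected, the map sending each cycle of $K$ to its sum in $\spn R$ is also non-zero. By the last paragraph, both are non-zero on some circuit $D$ of $K$. Then $R\cup D$ is connected, its nullity is one more than that of $R$, and $\beta$ is non-zero on its cycle space. Call $D$ an \emph{ear}.

Start with any $U$-path of $P$ with non-zero value, and add ears in $P/U$, taking each $\beta$ to be a functional of the sum. For each positive $k$ up to the dimension of the attachment, we obtain $R\subseteq P$ such that $R/U$ is connected with nullity $k$, and distinct cycles of $R/U$ have distinct sums.

For (i), take $k=2$. Then $R/U$ has three series classes, and contracting all but one element from each leaves a triad. Given $w$, add it to $P$ as a new element, and take an ear $D$ for the functional that records whether a cycle contains $w$. After $D-w$ is contracted, $w$ lies in $\spn R+U$ but not in $U$. The triads just described span the cocycle space of $R/U$, so for one of them the contracted set does not span $w$ modulo $U$.

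For (ii), take $k=3$, starting from a path $C$ with value $u$. The dual of $R/U$ is a connected binary matroid of rank three, so it has a $4$-element circuit $T$. Contracting $R-T$ leaves a tetrahedron. Its sum is the sum of the unique cycle of $R/U$ containing $T$, so we need only choose $T\not\subseteq C$. If $T\subseteq C$, then the hyperplane $R-C$ of the dual supplies two further points. The dual then has an $M(K_4)$-restriction containing $T$, and we use another of its $4$-element circuits.
\end{proof}

\begin{theorem}[Seymour \cite{Sey86}]\label{triples}
If three elements of an internally $4$-connected binary matroid lie in no common circuit, then they form a cocircuit, or the matroid is the cycle matroid of a graph in which they have a common end.
\end{theorem}

The next lemma says that a modular $M(K_4)$-restriction forces a matroid to be graphic, up to $3$-separations. Compare the work of Geelen and Nelson~\cite{GN15} on non-graphic matroids that contain cliques.

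\begin{lemma}\label{modular}
Let $V$ be a frame with four vertices, and let $t$ be their sum. If no $[V]$-path of $X$ has value $t$, then $V$ extends to a frame $V'$, with $[V']\subseteq[V]+\spn X$, such that every $[V']$-bridge of $X$ attaches on a triple.
\end{lemma}

\begin{proof}
We use induction on the dimension of $[V]+\spn X$. Take a vertex $z$ in a new dimension, and obtain $M$ from $X$ by adding the ten edges of the complete graph on $V\cup\{z\}$. The four edges at $z$ form a cocircuit. A circuit containing three of them contains the fourth, and its remaining elements form a $[V]$-path with value $t$. So there is no such circuit. If $\si(M)$ is internally $4$-connected, then it is graphic by Theorem~\ref{triples}. The added edges form a $K_5$ in the graph, with the same vertex stars, and the vertices other than $z$ give $V'$.

Otherwise $E(M)$ has a partition into two non-spanning sets with $\lambda\le2$. One of these sets spans the $K_5$; let $W$ be its span. Let $P\subseteq X$ be a non-trivial $W$-bridge. Its attachment $L$ has dimension at most two. Obtain $X'$ by replacing $P$ with the non-zero vectors of $L$, each of which is the value of an $L$-path in $P$, by Lemma~\ref{ear}. If a $[V]$-path of $X'$ uses two of the new vectors, we can replace them with their sum. If it uses one, we can replace that with an $L$-path in $P$. Hence $t$ is not a value of $X'$, and induction gives a frame $V'$ for $X'$.

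If $L\subseteq[V']$, then the non-zero vectors of $L$ are edges, so $P$ is a bridge that attaches on a triple. Otherwise $L$ is spanned by a single $[V']$-bridge of $X'$, and putting $P$ back in place of the new vectors does not enlarge its attachment. In both cases $V'$ works for $X$.
\end{proof}

A set $Y\subseteq E(M)$ is \emph{tight} if every $P\subseteq Y$ satisfies $\lambda(P)\ge\min\{|P|,2\}$, and also $\lambda(P)\ge3$ when $|P|\ge4$. This property is invariant under duality. Suppose that $Y$ is tight and $\spn Y\cap\spn{E-Y}\subseteq U$. A non-trivial $U$-bridge of $Y$ contains a cocircuit of $M$. So it has at least three elements and its attachment has dimension at least two; if the attachment is a line, then the bridge is a triad on that line. The next result follows at once.

\begin{corollary}\label{graph}
Let $V$ be a frame with four vertices, and let $Y$ be a tight set with $\spn Y\cap\spn{E-Y}\subseteq[V]$. A union of $[V]$-bridges of $Y$ that does not have the sum of $V$ as a value is a graph on a frame extending $V$.
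\end{corollary}

\begin{lemma}\label{tight}
Let $M_0$ be an internally $4$-connected minor of a binary matroid $M$, with $|E(M_0)|\ge8$ and $E(M_0)\subseteq Y\subseteq E(M)$. Suppose that each $P\subseteq Y$ with $\lambda(P)\le2$ contains at most three elements of $M_0$. Then $Y$ can be replaced with a $\spn{E-Y}$-minor that is tight and still contains the ground set of an $M_0$-minor.
\end{lemma}

\begin{proof}
Choose $P\subseteq Y$ violating tightness, with $\lambda(P)$ minimum, and put $L=\spn P\cap\spn{E-P}$. Consider the deletions and contractions made within $P$ to obtain $M_0$. If $P\cap E(M_0)$ is a triad of $M_0$, they produce a triad on $L$. Otherwise this set contains no cocircuit of $M_0$. Their effect is then to contract a subspace $L_0$ of $L$, and to leave some distinct non-zero vectors of $L/L_0$.

If $\dim L\le1$, or three such vectors are left, replace $P$ with the non-zero vectors of $L$. Otherwise replace $P$ with a triad on $L$. This is possible by Lemma~\ref{ear}: since $|P|\ge4$ and $\lambda(P)$ is minimum, some $L$-bridge of $P$ has attachment $L$. In each case the replacement $P'$ is a proper $L$-minor of $P$ from which the same effect can be obtained. So an $M_0$-minor survives.

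Suppose that a subset $Q$ of the new $Y$ has $\lambda(Q)\le2$ and contains at least four elements of this minor. Then it contains at least five. As $P'$ is a triangle, a triad, or has at most one element, we can move at most one element, without increasing $\lambda$, so that $Q$ contains or avoids $P'$. Restoring $P$ contradicts the hypothesis. Thus the hypothesis is preserved, and we apply induction.
\end{proof}

\section{Applying the grid theorem}\label{grid}

We use two theorems on branch-width.

\begin{theorem}[Geelen, Gerards, Whittle \cite{GGW02,GGW07}]\label{ggw}
For every planar graph $H$, each binary matroid of sufficiently large branch-width has an $M(H)$-minor. For every $w$, the binary matroids of branch-width at most $w$ are well-quasi-ordered by minors.
\end{theorem}

In a \emph{signed graph} each edge is even or odd, and \emph{switching} at a vertex changes the parity of the incident edges. An \emph{$A$-path} is a path joining two vertices of $A$ and otherwise avoiding $A$; it is \emph{odd} if it has an odd number of odd edges. The next result is a special case of the min-max formula for packing odd $A$-paths.

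\begin{theorem}[Chudnovsky et al.\ \cite{CGG06}]\label{apaths}
Suppose that a signed graph $G$ does not have two vertex-disjoint odd $A$-paths. After switching at some vertices outside $A$, there are a set $F$ of even edges and a set $X$ of at most one vertex with the following property. Each component of $G-X-F$ has at most one vertex in $Z=A\cup V(F)$, except that, if $X=\emptyset$, one component may have two or three.
\end{theorem}

Let $T$ be the set of vertices of $Z$ in the exceptional component if there is one, and let $T=X$ otherwise. A path that has both ends in $Z$ and is not contained in $F$ must meet $X$ or contain two vertices of $T$. In particular, no two such paths are disjoint.

We also use a consequence of Ramsey's theorem. For each $k$, a sufficiently large square array over $\GF$ has $k$ consecutive intervals of rows and $k$ consecutive intervals of columns such that all $k^2$ resulting blocks have sum zero. To see this, colour $(i,j)$ with the sum of the entries that lie in both the first $i$ rows and the first $j$ columns, and take a monochromatic $(k+1)\times(k+1)$ subarray.

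Fix a simple $4$-connected planar graph $H$ with a sufficiently large grid minor. Note that $M(H)$ is internally $4$-connected and has no triad. A binary matroid with a specified $M(H)$-minor is \emph{$H$-graphic} if, for some frame $V$, every $[V]$-bridge attaches on a triple and contains at most three elements of $H$. An internally $4$-connected $H$-graphic matroid is graphic, since each bridge is an edge or a triad.

\begin{lemma}\label{lift}
If $M$ is an $N$-free binary matroid and $M/e$ is $H$-graphic, then $M$ is $H$-graphic.
\end{lemma}

\begin{proof}
We may assume that $e\ne0$. Lift the frame for $M/e$ to a set $V$ that is affinely independent modulo $e$, and put $U=[V]+\spn e$. Each $U$-bridge $P$ contains at most three elements of $H$. Modulo $e$, its attachment is $[V_P]$ for a set $V_P\subseteq V$ of size $0$, $2$, or $3$. Among all sets $V$ with these properties, choose one that minimises the rank of $E/U$. We may replace any vertex $v$ with $v+e$; this will correspond to switching.

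Call $P$ \emph{balanced} if its attachment does not contain $e$. Call it \emph{full} if its attachment contains $e$ and every vector of the attachment outside $\spn e$ is a value. Suppose that $P$ is neither. By Lemma~\ref{ear}, $V_P$ is a triple $\{u,v,w\}$, and after relabelling and switching, $v+w+e$ is not a value. Apply Lemma~\ref{modular} to $P$ and the frame $\{u,u+e,v,w\}$. Adding the new vertices to $V$ contradicts our choice. So every bridge is balanced or full.

Define a signed graph $G$ on $V$ as follows. For each bridge $P$ and each value $u+v+\varepsilon e$ of $P$ with $u\ne v$, there is an edge $uv$ of parity $\varepsilon$, \emph{owned} by $P$. If $|V_P|=3$, then Lemma~\ref{ear} shows that $P$ has a triad on a line avoiding $e$ as a $U$-minor, since any tetrahedron has three vectors that are distinct modulo $e$. Let $G_0$ contain the three edges given by one such line for each of these bridges, and one edge from each bridge with $|V_P|=2$.

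We claim that $H$ is a minor of $G_0$, with each edge of $H$ represented by an edge owned by its bridge. Work in $M/e$. The elements of $H$ in a bridge $P$ include no cocircuit of $M(H)$. So the operations within $P$ that produce $M(H)$ contract a subspace of $[V_P]$ and leave some vectors in the image of $[V_P]$. The edges of $G_0$ owned by $P$ can do the same. The claim follows, since a $3$-connected graph is determined by its cycle matroid.

Take a model of a large grid in this $H$-minor, with trees as branch sets, and switch so that their edges are even. Apply the Ramsey observation to the parities of the faces. This gives a subdivision of a large grid in which every cycle is even. After switching again, we obtain a model in $G_0$ of the cylindrical grid with three rows and fifty columns, using only even edges. The edges between its branch sets represent elements of $H$. We regard each column as a tree in $G_0$. Let $Q_1$ and $Q_2$ be the cycles through the top and bottom rows, and let $A_i$ consist of one vertex of $Q_i$ from each column.

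\smallskip
\emph{Case 1: for some $i$, there are no two disjoint odd $A_i$-paths.}
Take $F$, $X$, $Z$, and $T$ as above. If $V_P-X$ lies in a component $K$ of $G-X-F$, assign $P$ to one such component, and let $E_K$ be the union of the bridges assigned to $K$. An unassigned bridge is not full, as $F$ has no odd edge. So it is balanced, and its edges in $F$ connect $V_P-X$.

If $X=\{x\}$, let $V'=Z\cup\{x,x+e\}$, and otherwise let $V'=Z$. Each unassigned bridge is a $[V']$-bridge that attaches on a triple. A vertex of $K-Z$ belongs to $V_P$ only if $P\subseteq E_K$. Hence, if $X=\{x\}$, each $E_K$ is a union of $[V']$-bridges attaching on $\{x,x+e\}\cup(V(K)\cap Z)$. If $X=\emptyset$, then $\bigcup_K E_K$ is a union of $[V']$-bridges attaching on $T$.

These unions have $\lambda\le2$. At most six of the fifty $A_i$-paths forming $Q_i$ meet $T$, and the others lie in $F$. An edge with both ends in $Z-T$ is owned by an unassigned bridge. So each union omits at least four elements of $H$, and therefore contains at most three. Thus $M$ is $H$-graphic.

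\smallskip
\emph{Case 2: for each $i$, there are two disjoint odd $A_i$-paths.}
We use a standard rerouting argument. Choose each pair to have as few edges outside the columns as possible. Suppose that a pair meets a column containing none of its four ends. Follow that column from its vertex in $A_i$ until it first meets one of the paths. This splits the path into two parts, and the route we followed forms an odd $A_i$-path with one of them. The other part has an edge outside the columns, contradicting our choice. So the two pairs together meet at most eight columns.

Delete five consecutive columns that neither pair meets, and call the resulting graph $G'$. Let $Q_i'$ be the path that remains of $Q_i$, and let $A$ consist of the four ends of $Q_1'$ and $Q_2'$. Suppose that $G'$ does not have two disjoint odd $A$-paths, and apply Theorem~\ref{apaths}. Some $Q_i'$ is contained in $F$. Its vertices lie in $Z$, and none of them has been switched. The two odd $A_i$-paths therefore have their ends in $Z$ and remain odd. They are disjoint and neither is contained in $F$, a contradiction.

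So $G'$ has two disjoint odd $A$-paths. The deleted $3\times5$ grid contains a model of $J$ with one corner in each root. Indeed, let $x,y,z$ be its interior vertices, let $p$ be the top row without its last vertex, let $r$ be the bottom row without its first, and let $q$ and $s$ be the remainders of the first and last columns. Let $K$ be the union of this model, the four edges of $Q_1\cup Q_2$ joining it to $A$, and the two odd paths.

The graph $K$ has no cycle of length less than four, so no bridge owns more than two of its edges. Two edges of $G_0$ with the same owner form a $U$-minor of that owner. If a bridge owns two edges of $K$ that are not both in $G_0$, then their common end has degree two in $K$. We replace them with a single edge having the same owner and the same total parity. The vectors of the resulting graph form a minor of $M$. Contract the branch sets. The edges outside $J$ then form a $[V(J)]$-path whose value is the sum of the roots, because each of the two odd paths contributes $e$. Lemma~\ref{reps}(iii) gives an $N$-minor. Hence Case~2 does not occur.
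\end{proof}

\begin{lemma}\label{width}
The non-graphic, internally $4$-connected, $N$-free binary matroids have bounded branch-width.
\end{lemma}

\begin{proof}
Let $H_1$ be a simple $4$-connected planar graph with a grid minor much larger than $H$. Suppose that such a matroid $M$ has large branch-width. By Theorem~\ref{ggw}, some contraction of $M$ has $M(H_1)$ as a spanning restriction. If this contraction is graphic, then repeated use of Lemma~\ref{lift} shows that $M$ is $H$-graphic, and hence graphic. So it contains a vector $t$ that is the sum of an even set $T$ of at least four vertices of $H_1$. The extension $M_1$ of $M(H_1)$ by $t$ is non-graphic. It is simple, binary, and vertically $4$-connected, so it is internally $4$-connected.

Contract $H_1$ until it has a large spanning grid, and apply the Ramsey observation to the parities of $T$ in the interior branch sets. Contract each resulting block to a vertex, and contract the rest of the grid to one more vertex. Then $t$ becomes a loop, and an $H$-minor remains. Lemma~\ref{lift} now shows that $M_1$ is $H$-graphic, and hence graphic, a contradiction.
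\end{proof}

\section{Finding a patch}\label{patches}

Let $(S,Y)$ be a partition of a binary matroid. We call $S$ a \emph{patch} if $\spn S\cap\spn Y\subseteq U$, where $S$ and the plane $U$ have one of the following forms.
\begin{itemize}
\item A \emph{fan patch} is the graph consisting of a path $x_0x_1x_2x_3x_4$ and two vertices $a$ and $b$ joined to every $x_i$. Here $c=x_0$, $d=x_4$, and $U=[\{a,b,c,d\}]$.
\item A \emph{bipartite patch} is a copy of $K_{4,4}$ with a colour class $\{a,b,c,d\}$. Again $U=[\{a,b,c,d\}]$.
\item A \emph{spike patch} consists of six triads $\{s_i,s_i+\ell_1,s_i+\ell_2\}$, where $s_1,\dots,s_6$ are independent modulo the line $L=\spn{\ell_1,\ell_2}$. Here $U=L+\spn{s_1+\dots+s_6}$.
\end{itemize}

The proof of the next lemma uses the familiar technique of shortening a long linked sequence of separations (compare~\cite{GGW02}). It also uses Tutte's Linking Theorem (see~\cite{Oxl11}). This states that, for disjoint sets $A$ and $B$, the minimum $\kappa(A,B)$ of $\lambda(X)$ over $A\subseteq X\subseteq E-B$ equals the maximum of $\lambda(A)$ over all minors with ground set $A\cup B$.

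\begin{lemma}\label{patch}
Let $w$ be an integer, and let $M_0$ be an internally $4$-connected binary matroid with at least eight elements. Let $M$ be a sufficiently large internally $4$-connected binary matroid with branch-width at most $w$ and an $M_0$-minor. Then $M$ has a minor $M'$, with a partition $(S,Y)$, such that $S$ is a patch of $M'$ or of its dual, $Y$ is tight, and $Y$ contains the ground set of an $M_0$-minor of $M'$.
\end{lemma}

\begin{proof}
\emph{Step 1: a linked sequence.}
A long path in a branch-decomposition gives a long, strictly increasing sequence of sets with $\lambda\le w$. Divide it into many long disjoint stretches. Either, for some stretch, all sets lying between its first and last members have $\lambda\ge w$, or we obtain a long sequence with $\lambda\le w-1$. By induction we find $k\le w$ and a long sequence $X_0\subset\dots\subset X_m$ with
\[
\lambda(X_i)=\kappa(X_0,E-X_m)=k\qquad(0\le i\le m).
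\]
We may assume that $X_m-X_0$ avoids $E(M_0)$. Put $P_i=X_i-X_{i-1}$ and $V_i=\spn{X_i}\cap\spn{E-X_i}$.

By the Linking Theorem, $P_i$ has a subset $B$ that is independent modulo each of $V_{i-1}$ and $V_i$, and satisfies $V_{i-1}+\spn B=V_i+\spn B$. Extend $B$ to a basis of $P_i/V_i$. Congruence modulo $\spn B$ is an isomorphism from $V_{i-1}$ to $V_i$. We use these isomorphisms to identify all the $V_i$ with one space $V$.

A \emph{slab} on a set $P$ is a subspace of $V\times\GF^P\times V$, whose members we write as $(x,C,y)$ with $C\subseteq P$. To delete an element we keep the triples that avoid it, and to contract an element we forget its coordinate. The \emph{product} of two slabs on disjoint sets consists of the triples $(x,C\cup C',z)$ such that $(x,C,y)$ is in the first and $(y,C',z)$ is in the second, for some $y$.

The set $P_i$ carries the slab defined by $x+\sum C=y$, with $x\in V_{i-1}$ and $y\in V_i$. A set $C$ is a cycle of $M$ exactly when the triple
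\[
\Bigl(\,\sum(C\cap X_0),\ C\cap(X_m-X_0),\ \sum(C-X_m)\Bigr)
\]
lies in the product of these slabs. Replacing slabs with minors gives a minor of $M$.

Call the elements of $B$ \emph{rows}, and the other elements of $P_i$ \emph{columns}. Expressing vectors in terms of $B$ and $V_i$ puts the slab in the following form. Each column $d$ has a \emph{label} $v_d\in V$, each row $b$ has a label $\varphi_b\in V^*$, and there is a matrix $A$ such that $(x,C,y)$ belongs to the slab exactly when
\begin{equation}\label{normal}
y=x+\sum_d C(d)v_d,\qquad C(b)=\varphi_b(x)+\sum_d A_{bd}C(d)\quad\text{for every row }b.
\end{equation}
Here $C(\cdot)$ is the indicator function of $C$. To \emph{discard} an element is to contract it if it is a row, and delete it if it is a column. Discarding everything leaves the identity map on $V$. A product of slabs of the form~\eqref{normal} has the same form, with the same labels. The new entry $A_{bd}$ is $\varphi_b(v_d)$ if $d$ is in an earlier factor than $b$, and zero if it is in a later one.

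Taking orthogonal complements commutes with products and exchanges deletion with contraction. So $M^*$ has the same description over $V^*$, with rows and columns exchanged and the order reversed. We may therefore pass to the dual at any time.

By Ramsey's theorem we may pass to a long subsequence of the $X_i$ so that every product of one or more consecutive slabs has the same set $\mathcal G$ of minors with at most $18$ elements, up to renaming elements. A product of members of $\mathcal G$ is then in $\mathcal G$, provided it has at most $18$ elements. Let $\mathcal A\subseteq V$ and $\mathcal B\subseteq V^*$ be the sets of non-zero labels of one-element members of $\mathcal G$ of the form~\eqref{normal}. They contain every non-zero label of every slab. We denote a one-element slab by its label.

Consider a product of consecutive slabs, and the bipartite graph of its matrix $A$. For a union $Q$ of components of this graph, let $W_Q$ and $W_Q'$ be the spans of its column labels and row labels. If $C$ is a cycle of $M$, then by~\eqref{normal} so is $C\cap Q$, provided that $W'_Q$ annihilates the initial vector $x$ and $\sum_{d\in C\cap Q}v_d=0$. The cycles that meet $Q$ in a cycle form a subspace of codimension $\lambda(Q)$, so
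\begin{equation}\label{bound}
\lambda(Q)\le\dim W_Q+\dim W_Q'.
\end{equation}

\smallskip
\emph{Step 2: a slab that gives a patch.}
We find $\Sigma\in\mathcal G$ whose elements form a patch whenever $\Sigma$ replaces a product of consecutive slabs, possibly after dualising.

Suppose first that $\varphi(v)=1$ for some $v\in\mathcal A$ and $\varphi\in\mathcal B$. If $\varphi(v')=1$ for another $v'\in\mathcal A$, take $\Sigma=(v\,v'\varphi)^4\,v\,v'$. Regard the copies of $v$, $v'$, and $\varphi$ as the edges $ax_i$, $bx_i$, and $x_ix_{i+1}$, respectively. By~\eqref{normal}, each triple $(x,C,y)$ of $\Sigma$ gives a subgraph with even degree at $x_1$, $x_2$, and $x_3$. The triples with $x=y=0$ give exactly the cycles of the graph. So we have a fan patch.

By duality, we may now assume that $\varphi$ vanishes on $\mathcal A-\{v\}$, and that all of $\mathcal B-\{\varphi\}$ vanishes on $v$. We show that this is impossible. Every slab has a column labelled $v$, as otherwise $\varphi(x)=\varphi(y)$ would hold in all its minors. In a product of four consecutive slabs, let $Q$ be the union of the components containing a label $v$ or $\varphi$. Then $\lambda(Q)\ge3$, so by~\eqref{bound} some other non-zero label occurs in $Q$. Take a shortest path from an element labelled $v$ or $\varphi$ to an element with another non-zero label. It is induced, and its interior labels are zero. By duality we may assume that it starts with the label $v$.

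Discard all elements off the path, and delete its interior rows. This forces $C(d)$ to be the same for all its columns. If the path ends in a column labelled $v'$, then contracting all but one column shows that $v+v'\in\mathcal A$, a contradiction. If it ends in a row labelled $\varphi'$, delete that row and contract all the columns. This leaves the involution $\tau\colon x\mapsto x+\varphi'(x)v$. The product $\tau\,\varphi\,\tau$ shows that $\varphi+\varphi'\in\mathcal B$, again a contradiction.

It remains to consider the case in which $\mathcal B$ annihilates $\mathcal A$. The matrix of a product is now block-diagonal. In a long product, four components have the same pair $(W_Q,W'_Q)$. Applying~\eqref{bound} to their union shows that a single component $Q$ satisfies $\dim W_Q+\dim W'_Q\ge3$. By duality we may assume that $\dim W_Q\ge2$. Discard all other elements.

Represent each row $b$ of $Q$ by a new basis vector $e_b$, and each column $d$ by $v_d+\sum_bA_{bd}e_b$. Then $Q$ is a $V$-bridge with attachment $W_Q$, and~\eqref{normal} becomes
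\[
\sum C=\Phi(x)+x+y,\qquad\text{where }\Phi(x)=\sum_b\varphi_b(x)e_b.
\]
If $W'_Q=0$, then $\Phi=0$ and $\dim W_Q\ge3$. The proof of Lemma~\ref{ear}(ii), with $k=3$, reduces $Q$ to a tetrahedron. The product $\Sigma$ of four copies of this slab gives a bipartite patch.

Otherwise, apply Lemma~\ref{ear}(i) with a non-zero vector $\Phi(x)$ in the role of $w$, contracting enough of $Q$ to leave rank one modulo $V$. We obtain a triad $\{s,s+\ell_1,s+\ell_2\}$, and $\Phi(x)$ becomes $\varphi(x)s+\nu(x)$, where $\varphi\ne0$ and $\nu$ maps $V$ into $W_Q$. Both $\varphi$ and $\nu$ vanish on $W_Q$, since $\Phi$ does. Contracting $s$ and deleting the other two elements gives the involution $x\mapsto x+\nu(x)$. Multiplying by this member of $\mathcal G$, we may assume that $\nu=0$. Let $\Sigma$ be the product of six copies of the resulting slab. In each triple $(x,C,y)$ of $\Sigma$, the set $C$ meets all six triads with the same parity $\varphi(x)$. The triples with $x=y=0$ give exactly the cycles of six triads on $\spn{\ell_1,\ell_2}$ in independent cosets. So we have a spike patch.

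We need one more property of $\Sigma$. Suppose that three slabs are replaced, in order, with copies $S_1$, $S_2$, $S_3$ of $\Sigma$, and all others with the identity. Then
\begin{equation}\label{three}
\kappa(S_2,S_1\cup S_3)\ge3.
\end{equation}
For fan and bipartite patches, $\lambda(S_2)=3$ in the restriction to $S_1\cup S_2\cup S_3$. For spike patches, some cycle meets all eighteen triads oddly, since $X_0$ spans $V_0$ and $E-X_m$ spans $V_m$. Choose such a cycle with as few elements outside the triads as possible. Contract those elements, and delete all others outside the triads. The eighteen cosets then form a circuit modulo $\spn{\ell_1,\ell_2}$, and again $\lambda(S_2)=3$.

\smallskip
\emph{Step 3: keeping $M_0$.}
Choose a copy of $\Sigma$ as a minor of each of the first four and last four slabs. Let $Z$ consist of their elements together with $E(M_0)$. Only boundedly many matroids on $Z$ are minors of $M$; fix one way of obtaining each. For each of these, and each $i$ with $4\le i\le m-4$, perform the chosen operations within $X_i$ on the space
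\[
\Bigl\{\bigl(C,\textstyle\sum C\bigr): C\subseteq X_i,\ \sum C\in V_i\Bigr\}.
\]
The result is a subspace of $\GF^{Z\cap X_4}\times V$. As $m$ is large, there are $i<j$ that give the same subspace for every one of the minors. Replacing the slabs $i+1,\dots,j$ with the identity therefore preserves every minor on $Z$.

Let $M'$ be obtained by replacing these slabs with a copy $S$ of $\Sigma$ instead, and put $Y=E(M')-S$. The identity is a minor of $\Sigma$, so $M'$ also has every minor of $M$ on $Z$. In particular, $M_0$ is a minor of $M'$. By the Linking Theorem, any set that contains at least four elements of $Z$, and omits at least four, has $\lambda\ge3$ in $M'$.

Suppose that $P\subseteq Y$ has $\lambda(P)\le2$ in $M'$ and contains at least four elements of $M_0$. Then $P$ omits at most three elements of $Z$. So it contains one of the first four copies of $\Sigma$ and one of the last four, while avoiding $S$. This contradicts~\eqref{three}. Lemma~\ref{tight} now completes the proof.
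\end{proof}

\section{Analysing the patches}\label{cases}

In the next four lemmas, $M$ is an $N$-free binary matroid with a partition $(S,Y)$, where $Y$ is tight and $|Y|\ge4$. The set $S$ is a patch of $M$ or $M^*$, with the notation of Section~\ref{patches}. Since $\lambda(Y)\ge3$, the set $Y$ spans $U$. For fan and bipartite patches we put $t=a+b+c+d$.

\subsection{Fan and bipartite patches}

\begin{lemma}\label{fan}
If $S$ is a fan patch of $M$, then $M$ is graphic.
\end{lemma}

\begin{proof}
The patch contains $J$ with roots $(p,q,r,s)=(a,c,b,d)$. By Lemma~\ref{reps}(iii), $t$ is not a value of $Y$. Now apply Corollary~\ref{graph}.
\end{proof}

\begin{lemma}\label{book}
If $S$ is a bipartite patch of $M$, then $M$ is graphic or is a restriction of a book or twisted book.
\end{lemma}

\begin{proof}
The $U$-bridges of $S$ are four tetrahedra with sum $t$. Each edge in $U$ lies on two lines that avoid $t$, and $S$ supplies triads on both. By Lemma~\ref{reps}(ii), every tetrahedron that is a $U$-minor of $Y$ has sum $t$. So, by Lemma~\ref{ear}(ii), a bridge of $Y$ with $t$ as a value cannot have attachment $U$. By tightness it is either $\{t\}$ or a triad on a line through $t$. There is at most one such triad: two on the same line would violate tightness, and two on different lines would give an $N$-minor by Lemma~\ref{reps}(ii).

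By Corollary~\ref{graph}, the other bridges of $Y$ form a simple graph $G$ with roots $a,b,c,d$. We may assume that $t$ is a value of $Y$, since otherwise $M$ is graphic. Tightness implies that each non-root has degree at least three, and that a non-root of degree three lies in no triangle. It also implies that any set of two or more non-roots has at least four neighbours.

Suppose that $G$ has a cycle $C$ of length at least four with at most one root. If at most three vertices separate $C$ from the roots, then $C$ consists of a non-root of degree three and its neighbours, and that vertex lies in a triangle. So there are four disjoint paths from $C$ to the roots. Contract one of them, choosing the trivial path if $C$ contains a root. This gives a model of $J\ba\{pq,ps\}$ whose roots are $a,b,c,d$ in some order. The patch supplies $pq$ and $ps$, and another bridge supplies $t$. This contradicts Lemma~\ref{reps}(iii), so there is no such cycle.

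Suppose that a component $K$ of $G-\{a,b,c,d\}$ has at least three vertices. By the last paragraph, each block of $K$ is an edge or a triangle, and any two neighbours in $K$ of the same root are joined by a cut-edge of $K$. It follows that each vertex of $K$ that is not a cut-vertex is adjacent to at least two roots, and that no two such vertices share a root. Hence $K$ is a path, and its ends have degree three and are together adjacent to all four roots. An interior vertex of the path is adjacent to some root, and so forms a triangle with that root and an end. This contradiction shows that every component has at most two vertices.

Finally, suppose that there is a triad on a line through $t$. We may assume that the line is $\spn{a+b,c+d}$. If a component of $G-\{a,b,c,d\}$ is an edge $xy$, and $xa,xb,yc,yd$ are edges, then we take $ac$ and $bd$ from the patch. The triad, the pairs $\{xa,xb\}$, $\{yc,yd\}$, $\{ac,bd\}$, and the edge $xy$ represent $N$, by Lemma~\ref{reps}(i). So $M$ is a restriction of a twisted book.
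\end{proof}

\subsection{Fan patches in the dual}

\begin{lemma}\label{ladder}
If $S$ is a fan patch of $M^*$, then $M$ is graphic or $\si(M^*)$ is a restriction of some $\Delta_r^+$.
\end{lemma}

\begin{proof}
The matroid $M^*/Y$ is obtained from the patch by identifying $a,b,c,d$. Its dual $M|S$ is the ladder formed by two paths $u_0\dots u_5$ and $v_0\dots v_5$ and the edges $u_iv_i$ for $1\le i\le4$. The triangles of the patch are the stars of the degree-three vertices of this ladder. So, in $M$, we have $\spn S\cap\spn Y\subseteq[\{u_0,v_0,u_5,v_5\}]$. By Corollary~\ref{graph}, we may assume that some path in $Y$ has value $u_0+v_0+u_5+v_5$. Contract it and delete the rest of $Y$. The dual of the resulting matroid is the patch with $a$ identified with $b$, and $c$ with $d$.

From now on we work in $M^*$, which has no $M(K_5)$-minor. Put $z=a+b$, $f=c+d$, and $L=\{0,z,f,t\}$. We have shown that some $R\subseteq Y$ satisfies $\spn R\cap U=L$.

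No $U$-minor of $Y$ contains $f$ together with $z$ or $t$. Otherwise, contracting $f$ turns the patch into a $4$-cycle joined to two adjacent vertices, which has a $K_5$-minor. By Lemma~\ref{ear}, it follows that any set $R$ with $\spn R\cap U=L$, in any $U$-minor of $Y$, contains $U$-paths $C_z$ and $C_t$ that have values $z$ and $t$ and are skew modulo $U$.

We claim that $f$ is not a value of $Y$. Otherwise choose a minimal $U$-minor $Y'$ of $Y$ containing both such a set $R$ and a $U$-path $D$ with value $f$. We may take $R=C_z\cup C_t$, and then $Y'=R\cup D$. An element of $D$ lying in $R$, or outside $U+\spn R$, could be contracted. So $D$ avoids $R$, and each $g\in D$ has a unique expression
\[
g=\varepsilon_g(a+c)+\sum A_g+\sum B_g,\qquad A_g\subseteq C_z,\quad B_g\subseteq C_t.
\]
If $\varepsilon_g=0$, we can exchange $g$ with an element of $R$ without changing $\spn R$, and delete that element. So $\varepsilon_g=1$ for every $g$.

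Suppose that $p\in B_g-B_h$ and $p'\in B_h-B_g$ for some $g,h\in D$. The set $R'=(R-\{p,p'\})\cup\{g,h\}$ spans $z$ and $p+p'$, and hence spans $L$. It spans no vector of $U-L$: such a vector has equal coordinates at $p$ and $p'$, but would have to use exactly one of $g$ and $h$. So $\spn{R'}\cap U=L$, and we could delete $p$. Thus the sets $B_g$ form a chain, and by symmetry so do the sets $A_g$.

Put $d'=d+z$. Order $C_z$ and $C_t$ so that these sets are initial segments, and regard them as disjoint paths from $a$ to $b$ and from $c$ to $d'$. Each $g\in D$ is then an edge between the two paths. So $Y'$ is a graph on a frame extending $\{a,b,c,d'\}$, and all its non-zero values are edges. But $f=a+b+c+d'$ is not an edge. This proves the claim.

By Corollary~\ref{graph}, $Y$ is a graph $G$ on a frame extending $\{a,b,c,d'\}$. It has disjoint paths $Q$ from $a$ to $b$ and $P$ from $c$ to $d'$. The patch contains the vectors $ac$, $bc$, $ad'$, and $bd'$. Along with these, it can supply either the edge $ab$, or the vector $f$, which becomes $cd'$ when $Q$ is contracted.

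Let $c=y_0,y_1,\dots,y_m=d'$ be, in order, the vertices lying on every path from $c$ to $d'$ in $G-\{a,b\}$. Each component $K$ of $G-\{a,b,y_0,\dots,y_m\}$ has its neighbours in some set $\{a,b,y,y'\}$, where $y=y_{i-1}$ and $y'=y_i$. Suppose that $K$ is adjacent to all four. Contract the parts of $P$ before $y$ and after $y'$. Using the edge $ab$ from the patch, we see that
\begin{itemize}
\item[$(*)$] no connected subgraph of $K$ adjacent to all of $a,b,y,y'$ is disjoint from a path joining $y$ to $y'$ in $G-\{a,b\}$,
\end{itemize}
since otherwise there is a $K_5$-minor. In particular, every such path passes through $K$. By Menger's theorem there are two that are internally disjoint. Partition $K$ into connected subgraphs $K_1$ and $K_2$ containing their interiors. By $(*)$, neither $K_i$ is adjacent to both $a$ and $b$, so each is adjacent to exactly one. If $Q$ avoids $K$, contract $Q$ and take $f$ from the patch. Then $y$, $y'$, $K_1$, $K_2$, and $Q$ form a $K_5$-minor.

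So the interior of $Q$ lies in a component $K_0$ of $K-V(P)$. If $K_0$ has two neighbours on $P$, then contracting parts of $P$ moves them to $y$ and $y'$, and we obtain a $K_5$-minor as in $(*)$. If it has only one, then the two internally disjoint paths avoid $K_0$. We can then choose the partition with $K_0$ inside $K_1$ or $K_2$, contradicting $(*)$.

Thus every component $K$ has at most three neighbours. By tightness, each is a single vertex of degree three, and no two have the same neighbours. List $y_m,\dots,y_0,x_1,\dots,x_4$ as $w_0,\dots,w_k$, so that $w_0=w_k+z$. The vectors $z$, $aw_i$, $bw_i$, and $w_{i-1}w_i$, for $1\le i\le k$, form $\Delta_{k+1}$; take $e_i=a+w_i$ and $e_{k+1}=z$. Every element of $M^*$ is one of these vectors, or belongs to one of a collection of triads on distinct triangles of $\Delta_{k+1}$.
\end{proof}

\subsection{Spike patches}

We use a theorem of Bixby and Cunningham~\cite{BC79}, in dual form: each element of a $3$-connected binary matroid $Q$ with at least four elements lies in a circuit $C$ such that $Q/C$ is connected.

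\begin{lemma}\label{spike}
If $S$ is a spike patch of $M$, then $\si(M)$ is a restriction of a thick spike.
\end{lemma}

\begin{proof}
Write $s_1+\dots+s_6=\sum_P w_P$, where $P$ ranges over the $L$-bridges of $Y$ and $w_P\in\spn P$. Put $U_P=L+\spn{w_P}$, so that $\spn P\cap\spn{E-P}\subseteq U_P$. The vectors $s_i$, together with those $w_P$ that are not in $L$, form a circuit modulo $L$. So it suffices to prove that $P\subseteq U_P$ for every $P$.

A \emph{route} in $P$ is a subset that is independent modulo $L$ and has its sum in $w_P+L$. We first observe that
\begin{itemize}
\item[$(\dagger)$] after a route in $P$ is contracted, no $L$-bridge of the rest of $P$ has attachment $L$.
\end{itemize}
Otherwise we obtain a triad on $L$, by Lemma~\ref{ear}. Contract a route in every other $L$-bridge of $Y$, and contract $s_5$ and $s_6$. Then $s_4\in s_1+s_2+s_3+L$, and Lemma~\ref{reps}(i) gives an $N$-minor.

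Suppose that $P$ has a non-trivial $U_P$-bridge $P'$, and write $w=w_P$. By tightness, the attachment of $P'$ has dimension at least two. If $w\in L$, the empty route contradicts $(\dagger)$. So $U_P$ is a plane, and the routes are the $U_P$-paths with values outside $L$.

Assume that $P'\ne P$. Then $|P|\ge4$, so $P$ spans $U_P$. As $P/L$ is connected, no $U_P$-bridge of $P$ has its attachment inside $L$. By Lemma~\ref{ear}, each such attachment is spanned by values outside $L$. Hence a bridge other than $P'$ has a value outside $L$; if the attachment of $P'$ is a line, we can choose this value to lie outside that line too. Contracting the corresponding route turns $P'$ into an $L$-bridge with attachment $L$, contradicting $(\dagger)$.

So $P'=P$. Add $w$ as a new element, and put $Q=(P\cup\{w\})/L$. Both $Q\ba w$ and $Q/w$ are connected. In the canonical decomposition of $Q$ into $2$-sums, $w$ therefore belongs to a $3$-connected part $Q_0$ with at least six elements. Each other element $e$ of $Q_0$ corresponds to a subset $P_e$ of $P$, which is either $\{e\}$ or is attached by a $2$-sum along $e$. These sets partition $P$. In particular $|P|\ge5$, so $P$ spans $L$.

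Regard $e$ as a vector modulo $L$. Let $D_e$ be the set of vectors in $e+L$ that are sums of subsets of $P_e$ that are independent modulo $L$. Each member of $D_e$ is an $L$-minor of $P_e$. The differences within $D_e$ span $\spn{P_e}\cap L$, because the circuits through one element span the cycle space of a connected binary matroid.

Choose a circuit $C$ of $Q_0$ through $w$ such that $Q_0/C$ is connected. For each $e\in C-w$, replace $P_e$ with a vector $\delta_e\in D_e$. Call the resulting set $P^\circ$, and let $\sigma$ be the sum map from the cycle space of $P^\circ/L$ to $L$. The vectors $\delta_e$ come from a route, and contracting them leaves a single $L$-bridge whose attachment contains the image of $\sigma$. By $(\dagger)$, $\sigma$ has rank at most one for every choice of the $\delta_e$.

Let $\chi_e$ be the functional recording whether a cycle contains $\delta_e$. Changing $\delta_e$ by $\beta\in L$ adds $\chi_e\beta$ to $\sigma$. The functionals $\chi_e$ are non-zero. They are distinct, since $\chi_e=\chi_{e'}$ would make $\{w,e,e'\}$ a triad of $Q_0$ contained in the circuit $C$.

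The line $L$ is spanned by the image of $\sigma$ and the possible changes. So for some choice we have $\sigma=\chi\alpha$, where $\chi$ is a non-zero functional and $\alpha\in L-\{0\}$, and some $\delta_e$ can be changed by a vector $\beta\notin\spn\alpha$. The bound on the rank forces $\chi=\chi_e$. A non-zero change in any other $\delta_{e'}$ would be independent of $\alpha$ or of $\alpha+\beta$, and so would allow rank two. There is therefore no such change. It follows that $\spn{P-P_e}\cap L=0$.

Now $\spn{P-P_e}$ meets the span of the other elements of $M$ within $L+\spn{w,e}$, so $\lambda(P-P_e)\le2$. But $|P-P_e|\ge4$, and this contradicts tightness.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{kfive}
If a binary matroid has a bipartite or spike patch $S$ with $\lambda(S)=3$, then it has an $M(K_5)$-minor.
\end{lemma}

\begin{proof}
The graph $K_{4,4}$ has a $K_5$-minor. For a spike patch, contract a $U$-path outside $S$ whose value is not in $L$. Then contract one element from each of the last three triads. Make the choices in the fourth and fifth triads so that all three non-zero vectors of $L$ appear. Together with the first three triads, these form all but three points of $\mathrm{PG}(3,2)$. Make the choice in the sixth triad so that the missing points do not sum to zero. They then lie in a $5$-element circuit of $\mathrm{PG}(3,2)$, whose complement is $M(K_5)$.
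\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction of (i) is Lemma~\ref{basic}. If the other fails for every $n_0$, then there are infinitely many internally $4$-connected $N$-free binary matroids that are not basic. They have bounded branch-width, by Lemma~\ref{width}. By Theorem~\ref{ggw}, one of them, say $M_0$, has at least eight elements and is a minor of arbitrarily large ones. Lemma~\ref{patch} gives an $N$-free matroid $M'$ with an $M_0$-minor, such that $M'$ or its dual has a patch with a tight complement.

By Lemma~\ref{kfive}, a patch of the dual must be a fan patch. So one of Lemmas~\ref{fan}, \ref{book}, \ref{ladder}, and~\ref{spike} applies to $M'$. Since $M_0$ is simple and cosimple, it is basic. This contradiction proves (i).

For (ii), cycle matroids of planar graphs have neither minor. Suppose that infinitely many other internally $4$-connected binary matroids have neither minor. By Wagner's theorem, the only graphic ones are $M(K_{3,3})$ and $M(V_8)$ (see~\cite[Lemma~2.2]{MRW17}). So infinitely many are neither graphic nor cographic. Choose $M_0$ among these and obtain $M'$ as before. By Lemma~\ref{kfive}, the patch is a fan patch. Lemma~\ref{fan}, applied to $M'$ or its dual, shows that $M_0$ is graphic or cographic. This contradiction proves (ii).
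\end{proof}

\end{document}
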